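\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\ID{{\mathbb D}} \def\oD{\overline{{\mathbb D}}} \def\IS{{\mathbb S}}
\def\IC{{\mathbb C}} \def\IK{{\mathbb K}} \def\mA{{\cal A}}
\def\mE{{\mathsf E}} \def\mH{{\mathsf H}}
\def\zbar{{\overline z}} \def\wbar{{\overline w}}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}

\title{Ahlfors-Hopf equations in natural coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, direct proof of the theorem of Martin and Yao that minimisers of $L^p$-mean distortion are diffeomorphisms, in the disk and between closed Riemann surfaces. In a natural coordinate of the Ahlfors-Hopf differential, the real part of an extremal mapping solves a scalar elliptic equation. A winding number then removes the possible singularities at the zeros of the differential. General convex integrands are handled by subtracting affine solutions. The same subtraction shows that a minimiser in the disk has no hairs, so it is a homeomorphism of the closed disk and uniqueness holds unconditionally.
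\end{abstract}

\section{Introduction}

A planar mapping $f\in W^{1,1}_{loc}$ has finite distortion if its Jacobian is nonnegative and locally integrable, and $Df=0$ almost everywhere on the set where the Jacobian vanishes. For a convex increasing $\mA:[1,\infty)\to[1,\infty)$ and a smooth positive weight $\eta$, put
\[
\mE(f)=\int\mA(\IK(z,f))\,\eta(z)\,dz,\qquad
\IK(z,f)=\frac{|f_z|^2+|f_\zbar|^2}{|f_z|^2-|f_\zbar|^2},
\]
with $\IK=1$ where $Df=0$. The following problem goes back to \cite{AIMO,IMO}.

\begin{conjecture}\label{conj}
Let $\eta\equiv1$ and let $f_0$ be a homeomorphism of $\oD$ of finite distortion with $\mE(f_0)<\infty$. Among such homeomorphisms which agree with $f_0$ on $\IS$, exactly one minimises $\mE$, and it is a diffeomorphism of $\ID$.
\end{conjecture}

Unless stated otherwise, we assume that $\mA$ is differentiable and
\begin{equation}\label{hyp}
\mA'(1)>0,\qquad \mA'(\infty)=\infty,\qquad t\mA'(t)\leq c\,\mA(t).
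\end{equation}
This is implied by the hypotheses (1.6)--(1.8) of \cite{MY4}. These are $\mA(t)\geq c_0t^p$ with $p>1$, under which the enlarged spaces there are defined, and $t\mA'(t)\asymp\mA(t)$. All homeomorphisms are sense-preserving. A diffeomorphism is of class $C^1$, and of class $C^\infty$ whenever $\mA$ is.

Following Ahlfors \cite{Ah}, we pass to $h=f^{-1}$, with its energy and its {\em Ahlfors-Hopf differential}
\begin{equation}\label{AH}
\mE^*(h)=\int\mA(\IK(w,h))\,J(w,h)\,\eta(h)\,dw,\qquad
\Phi=\mA'(\IK(w,h))\,h_w\overline{h_\wbar}\,\eta(h).
\end{equation}

\subsection{The enlarged space $\mH$.}
In the disk, $\mH$ consists of all continuous $h:\oD\to\oD$ in $W^{1,2}(\ID)$ which have finite distortion and equal $f_0^{-1}$ on $\IS$. For closed surfaces, it consists of the continuous $W^{1,2}$ mappings of finite distortion in the homotopy class of $f_0^{-1}$. If $f$ is a competing homeomorphism of finite energy, then $f^{-1}\in\mH$ by \cite{HK}. The area formula gives $\mE^*(f^{-1})\leq\mE(f)$, with equality for diffeomorphisms.

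The space $\mH$ contains the space $\mH_\mA$ of \cite{MY4}. That space also carries a bound on the $L^{2p/(p+1)}$ norm of $Df$, which serves for compactness. We impose none; for a minimiser, H\"older's inequality supplies a bound in terms of $\mE(f_0)$, as in \cite[(5.2)]{MY1}.

\subsection{Smoothness and uniqueness.}

\begin{theorem}\label{disk}
In the disk, with $\eta\equiv1$, the functional $\mE^*$ has exactly one minimiser $h\in\mH$. It is a homeomorphism of $\oD$ and a diffeomorphism of $\ID$, and no other mapping of finite energy in $\mH$ has a holomorphic Ahlfors-Hopf differential. In particular Conjecture \ref{conj} holds under (\ref{hyp}).
\end{theorem}

\begin{theorem}\label{surf}
Let $(\Sigma_1,\sigma_1)$ and $\Sigma_2$ be closed hyperbolic Riemann surfaces, let $\alpha>0$ be smooth on $\Sigma_1$, and let $1\leq p<\infty$. In each homotopy class of diffeomorphisms $f:\Sigma_1\to\Sigma_2$ there is exactly one minimiser of
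\[
\int_{\Sigma_1}\IK^p(z,f)\,\alpha(z)\,d\sigma_1(z).
\]
Its inverse has a holomorphic Ahlfors-Hopf differential.
\end{theorem}

These contain the main results, Theorems 6 and 11, of \cite{MY4}. There the disk minimiser is shown to be a diffeomorphism onto its image, and to be unique provided its inverse is a homeomorphism. Theorem \ref{disk} removes this proviso. At $p=1$, Theorem \ref{surf} is classical, and we quote existence from Jost and Schoen \cite{JS}.

Call a continuous $W^{1,2}_{loc}$ mapping $h:\ID\to\oD$ of finite distortion a {\em solution} if compact subsets of $\ID$ have compact preimages, $h$ has degree one over $\ID$, and $\Phi$ is holomorphic. Minimisers, lifted to the disk in the surface case, are solutions. Regularity comes from the next three statements.

\begin{theorem}\label{reg}
Let $h$ be a solution and $D\Subset\ID$ a disk. If $\mA(t)=t^p$ with $p>1$, or if $\IK(w,h)$ is bounded on $h^{-1}(D)$, then $h:h^{-1}(D)\to D$ is a diffeomorphism.
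\end{theorem}

\begin{theorem}\label{bound}
If $\eta\equiv1$ and $h$ is a solution, then $\IK(w,h)$ is bounded on the preimage of each compact subset of $\ID$.
\end{theorem}

\begin{theorem}\label{hairs}
If $\eta\equiv1$ and $h\in\mH$ is a solution with $\Phi\in L^1(\ID)$, then $h(\ID)\subset\ID$.
\end{theorem}

For the $L^p$ problem, Theorem \ref{reg} alone gives all the interior regularity, with any weight. Theorem \ref{bound} is needed only for other $\mA$. Theorem \ref{hairs} reduces uniqueness to the usual Reich-Strebel inequality.

\subsection{Earlier work.}
The proof in \cite{MY4} takes an auxiliary diffeomorphic solution from the exponential theory \cite{MY3} and identifies it with the minimiser, using an analysis of boundary lobes and, for surfaces, prime ends. A second proof for surfaces \cite{MY5}, which also allows punctures, approximates by the diffeomorphic exponential minimisers of \cite{MY3} and establishes uniform estimates of all orders. Here we work on the minimiser itself, and need no exponential theory, auxiliary solution or approximating problem. Guerra and Tione \cite{GT} prove $C^1$ regularity for integrands of linear growth, a case which (\ref{hyp}) excludes.

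Several ideas are borrowed. A scalar equation in natural coordinates appears in \cite{MY6} for another family of energies, where it yields gradient estimates for regular approximations. The quasiregularity of the complex gradient for equations of $p$-Laplace type is due to Bojarski and Iwaniec \cite{BI}. Subtracting special solutions and counting degrees is the method of Iwaniec, Kovalev and Onninen \cite{IKO}; see also \cite{Sv,ACFJK}. The existence argument follows \cite{Ah,IMO,MY1}, and the uniqueness calculation is that of \cite{MY2}. What we add is that the scalar equation already holds for the weak solution, the treatment of the zeros of $\Phi$, and the exclusion of hairs.

\section{Minimisers and natural coordinates}

We use the following facts from \cite{AIM}. A nonconstant quasiregular mapping is a holomorphic function of a quasiconformal one. It is therefore open and discrete, and its local degree is positive, being $1$ exactly where it is locally injective. Quasiconformal mappings are locally H\"older continuous and quasisymmetric, with Jacobian in $L^r_{loc}$ for some $r>1$. If the Beltrami coefficient is H\"older continuous, they are $C^{1,\beta}$ diffeomorphisms.

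For a $W^{1,2}_{loc}$ mapping which is continuous on the closure of a bounded open set $V$, the degree formula reads
\begin{equation}\label{deg}
\int_V\varphi(h)J(w,h)\,dw=\int\varphi(z)\deg(h,V,z)\,dz,\qquad\varphi\in C_0(\IC\setminus h(\partial V)).
\end{equation}
For $h$ of finite distortion it gives the {\em maximum principle}: if $h(\partial V)$ lies in a closed disk $B$, then so does $h(V)$. Indeed $J=0$, and hence $Dh=0$, almost everywhere on $V\setminus h^{-1}(B)$. So $h$ would be constant on each component of this open set while mapping its boundary into $B$.

\begin{lemma}\label{exist}
In both settings $\mE^*$ attains its minimum on $\mH$, and every minimiser has a holomorphic and integrable Ahlfors-Hopf differential.
\end{lemma}
\noindent{\bf Proof.} Since $\mA(t)\geq c_0t$, a minimising sequence is bounded in $W^{1,2}$. It is equicontinuous by the Courant-Lebesgue lemma and the maximum principle; at $\IS$ use the fixed boundary values, and on surfaces use lifts and hyperbolic disks. A subsequence converges uniformly and weakly in $W^{1,2}$. Its Jacobians, being nonnegative, converge weakly in $L^1_{loc}$ to that of the limit \cite{Mu}.

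Extend $\mA$ as a constant to $[0,1]$. The density $J\mA\big((|h_w|^2+|h_\wbar|^2)/J\big)$ is then a convex, lower semicontinuous function of $(Dh,J)$, if at $J=0$ we give it the value $0$ for $Dh=0$ and $+\infty$ otherwise. Thus the limit has finite distortion and is a minimiser.

Now let $\psi(w)=w+\epsilon\varphi(w)$, with $\varphi$ smooth and compactly supported in a chart. Where $Dh\neq0$,
\[
\IK(\psi(w),h\circ\psi^{-1})=1+\frac{2|h_\wbar\psi_w-h_w\psi_\wbar|^2}{J(w,h)J(w,\psi)}.
\]
By (\ref{hyp}) we may differentiate $\mE^*(h\circ\psi^{-1})$ under the integral, and $\int|\Phi|\leq c\,\mE^*(h)$. The derivative at $\epsilon=0$ is $-4\re\int\Phi\varphi_\wbar$, so Weyl's lemma applies.\hfill$\Box$

\medskip

Let $h$ be a solution. If $\Phi\equiv0$, then $h$ is holomorphic of degree one, and Theorems \ref{reg}--\ref{hairs} are clear. So assume that the zero set $Z$ of $\Phi$ is discrete. Then $J(w,h)>0$ almost everywhere, and $h(Z)$ has no accumulation point in $\ID$.

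For a disk $D\Subset\ID$, each component of $U=h^{-1}(D)$ has positive degree by (\ref{deg}). Hence $U$ is connected, and by the maximum principle it is simply connected.

The area formula for Sobolev mappings holds on a set $X$ of full measure. Comparison with (\ref{deg}) shows that almost every $z\in\ID$ has exactly one preimage $f(z)$ in $X$. As $J>0$, null sets have null preimages. Thus $f\circ h={\rm id}$ almost everywhere in $h^{-1}(\ID)$, and we may change variables by $z=h(w)$.

\begin{lemma}\label{inverse}
If $\zeta$ is holomorphic in $U=h^{-1}(D)$, then $\zeta\circ f\in W^{1,1}_{loc}(D)$, with differential $(D\zeta\,(Dh)^{-1})\circ f$. In particular this applies to $f$ itself.
\end{lemma}
\noindent{\bf Proof.} For $\varphi\in C_0^\infty(D)$ the function $\varphi\circ h$ has compact support in $U$. Changing variables and integrating by parts,
\[
\int\zeta(f)\,\varphi_z\,dz=\int\zeta\,\big[(\varphi\circ h)_w\overline{h_w}-(\varphi\circ h)_\wbar\overline{h_\wbar}\,\big]dw
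=-\int\zeta'\,\overline{h_w}\,\varphi(h)\,dw .
\]
So $(\zeta\circ f)_z=(\zeta'\,\overline{h_w}/J)\circ f$, which is locally integrable. The $\zbar$-derivative is found in the same way.\hfill$\Box$

\medskip

Away from $Z$, let $\zeta=x+iy=\int\sqrt\Phi\,dw$ be a natural coordinate. In it $\Phi=1$, while
\[
4h_\zeta\overline{h_{\overline\zeta}}=|h_x|^2-|h_y|^2-2i\re(h_x\overline{h_y}).
\]
Writing $\IK=\frac12(K+1/K)$ with $K\geq1$, equation (\ref{AH}) becomes
\begin{equation}\label{CR}
h_y=\frac{i}{K}\,h_x,\qquad \mA'(\IK)\,(1-K^{-2})\,\eta(h)\,|h_x|^2=4 .
\end{equation}
The function $K\mapsto\frac14\mA'(\IK)(1-K^{-2})$ increases from $0$ to $\infty$. Let $\tau:[0,\infty)\to[1,\infty)$ be its inverse. It is locally Lipschitz, because $\mA'$ is positive and nondecreasing. Then
\begin{equation}\label{tau}
K=\tau\big(\eta(h)^{-1}|h_x|^{-2}\big).
\end{equation}

\section{Diffeomorphism; proof of Theorem \ref{reg}}

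We recall the representation theorem of Bers and Nirenberg \cite{BN}.

\begin{lemma}\label{BN}
Let $\Omega$ be a bounded domain and let $g\in W^{1,2}_{loc}(\Omega)$ satisfy $|g_\zbar|\leq k|g_z|+C|g|$, with $k<1$. Then $g=e^{\phi}\,G\circ\chi$, where $\phi$ is locally H\"older continuous in $\IC$, $\chi$ is a quasiconformal mapping of $\IC$, and $G$ is holomorphic in $\chi(\Omega)$.
\end{lemma}
To see this, write $g_\zbar=\mu g_z+\gamma g$ with $|\mu|\leq k$ and $|\gamma|\leq C$, both zero outside $\Omega$. Solve $\phi_\zbar=\mu\phi_z+\gamma$ in $W^{1,r}_{loc}(\IC)$, $r>2$, and factorise the quasiregular mapping $e^{-\phi}g$.

Under either hypothesis of the theorem we may assume, for some $q\geq2$, that
\begin{equation}\label{growth}
\tau(s)\asymp(1+s)^{(q-2)/2},\qquad 0\leq(1+s)\tau'(s)\leq C\tau(s).
\end{equation}
For $\mA(t)=t^p$ this holds with $q=2p/(p-1)$. If $K$ is bounded by $K_0$, replace $\tau$ by $\min\{\tau,K_0\}$ and take $q=2$. We regard $K$ as a function of $z$, and study
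\begin{equation}\label{W}
W=\frac{\Phi(f)\,f_z^2}{(1+K)^2}.
\end{equation}

\subsection{Away from the zeros.}
Let $D'\subset D$ be a disk which misses $h(Z)$. Then $\zeta$ is single valued on the simply connected domain $h^{-1}(D')$. Put $F=\zeta\circ f=u+iv$. By Lemma \ref{inverse}, (\ref{CR}) and (\ref{tau}),
\[
\nabla v=iK\,\nabla u,\qquad K=\tau(|\nabla u|^2/\eta).
\]
Hence $F_z=(1+K)u_z$ and $F_\zbar=(1-K)u_\zbar$, which gives
\begin{equation}\label{mu}
W=u_z^2,\qquad \mu_f=\frac{f_\zbar}{f_z}=\frac{1-K}{1+K}\,\frac{\overline W}{|W|},\qquad K=\tau(4|W|/\eta).
\end{equation}
Since $\nabla v$ is curl free, $u$ is a distributional solution of
\begin{equation}\label{scalar}
{\rm div}\big(\tau(|\nabla u|^2/\eta)\,\nabla u\big)=0 .
\end{equation}
The key point is that $u$ already has the natural integrability for this equation. Indeed $K|\nabla u|^2$ is the Jacobian of $F$, so
\begin{equation}\label{area}
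\int_{D'}K|\nabla u|^2\,dz=\int_{h^{-1}(D')}|\Phi|\,dw<\infty,
\end{equation}
and $u\in W^{1,q}_{loc}(D')$ by (\ref{growth}).

Difference quotients now apply. Put $\delta u=u(z+e)-u(z)$ and $M=1+|\nabla u(z)|+|\nabla u(z+e)|$. Test the difference of (\ref{scalar}) and its translate with $\varphi^2\delta u$, where $\varphi$ is a cutoff. Using (\ref{growth}) and the inequalities of Young and H\"older,
\[
\int\varphi^2M^{q-2}|\nabla\delta u|^2\leq C\int_{{\rm supp}\,\varphi}M^{q-2}\big(|\delta u|^2+|e|^2M^2\big)\leq C|e|^2 .
\]
So $u\in W^{2,2}_{loc}$, and we can expand (\ref{scalar}) as
\[
\Delta u+\kappa\,D^2u(\nu,\nu)=\tfrac{\kappa}{2}\,\nabla\log\eta\cdot\nabla u,\qquad\nu=\nabla u/|\nabla u| .
\]
Here $\kappa=2s\tau'(s)/\tau(s)$ at $s=|\nabla u|^2/\eta$, which is nonnegative and bounded. As $\Delta u=4u_{z\zbar}$ and $D^2u(\nu,\nu)=2u_{z\zbar}+2\re(\nu^2u_{zz})$, we obtain
\[
|u_{z\zbar}|\leq k|u_{zz}|+C|u_z|,\qquad k=\sup\frac{\kappa}{2+\kappa}<1,
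\]
with constants independent of $D'$. By Lemma \ref{BN}, $u_z$ is locally H\"older continuous. Therefore $W$ is locally H\"older continuous and in $W^{1,2}_{loc}$ on $D\setminus h(Z)$, and there
\begin{equation}\label{Wineq}
|W_\zbar|\leq k|W_z|+2C|W| .
\end{equation}

\begin{lemma}\label{holder}
If $W$ is locally H\"older continuous in an open set $O\subset D$, then $h:h^{-1}(O)\to O$ is a $C^{1,\beta}_{loc}$ diffeomorphism.
\end{lemma}
\noindent{\bf Proof.} Since $\tau$ is locally Lipschitz and $\tau(0)=1$, (\ref{mu}) shows that $\mu_f$ is locally H\"older continuous, with $|\mu_f|<1$. The Jacobian of $f$ is integrable. So $f$ is locally quasiregular, and in particular continuous. The identities $h\circ f={\rm id}$ on $O$ and $f\circ h={\rm id}$ on $h^{-1}(O)$ now hold everywhere. Thus $f$ is a homeomorphism with H\"older continuous Beltrami coefficient.\hfill$\Box$

\subsection{At the zeros.}
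Let $z_0\in D\cap h(Z)$. In a punctured disk about $z_0$ we now know that $f$ is a diffeomorphism, so $W\neq0$ there by (\ref{W}). By (\ref{Wineq}) and Lemma \ref{BN}, $W=e^\phi\,G\circ\chi$, where $G$ has an isolated singularity at $\chi(z_0)$.

This singularity is not essential. As in (\ref{area}), $W$ is integrable near $z_0$. H\"older's inequality and the higher integrability of $J(z,\chi)$ then show that $|G|^\epsilon$ is integrable near $\chi(z_0)$ for some $\epsilon>0$. Being subharmonic, $|G|^\epsilon$ grows at most like the inverse square of the distance to $\chi(z_0)$.

The order of $G$ at $\chi(z_0)$ is the winding number of $W$ along the boundary of a small disk $B$ about $z_0$. The curve $f(\partial B)$ is the positively oriented boundary of $h^{-1}(B)$. Its tangent turns once and $|f_\zbar|<|f_z|$, so $f_z$ has winding number $0$ on $\partial B$. By (\ref{W}) and the argument principle, the order of $G$ equals the number of zeros of $\Phi$ in $h^{-1}(B)$, which is nonnegative. So $G$ is holomorphic at $\chi(z_0)$ and $W$ is H\"older continuous near $z_0$. Lemma \ref{holder} now applies to all of $D$.

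Finally suppose that $\mA$ is smooth. Off $h(Z)$, Schauder's estimates for (\ref{scalar}) show that $f$ is smooth. Near a point of $Z$, equation (\ref{AH}) reads
\[
\mA'(\IK)\,\overline{\mu_h}=\frac{\Phi}{\eta(h)|h_w|^2},
\]
and so gives $h_\wbar$ as a smooth function of $(w,h,h_w)$. Its derivative in $h_w$ vanishes where $\Phi=0$. The system is therefore elliptic near that point, and Schauder's estimates apply again.\hfill$\Box$

\section{Affine solutions; proof of Theorem \ref{bound}}

In this section and the next, $\eta\equiv1$. Equations (\ref{CR}) and (\ref{tau}) then say
\[
h_y=i\Lambda(h_x),\qquad \Lambda(\lambda)=\lambda/\tau(|\lambda|^{-2}).
\]
The map $\Lambda$ is a locally Lipschitz homeomorphism of $\IC\setminus\{0\}$, with $|\Lambda(\lambda)|\leq|\lambda|$. Each $\lambda\neq0$ gives a sense-preserving linear solution, which we subtract from $h$:
\[
L_\lambda(\zeta)=\lambda x+i\Lambda(\lambda)y,\qquad g_\lambda=h-L_\lambda(\zeta).
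\]

\begin{lemma}\label{qr}
The mapping $g_\lambda$ is quasiregular, possibly constant, on any domain or branched cover on which $\zeta$ is single valued.
\end{lemma}
\noindent{\bf Proof.} Write $\Lambda(\lambda)=m\lambda$ and $\Lambda(h_x)=m'h_x$. Since $|\Lambda(\lambda)|/|\lambda|$ increases with $|\lambda|$, the Jacobian of $g_\lambda$ in the coordinate $\zeta$ is
\[
\tfrac12(m+m')|h_x-\lambda|^2+\tfrac12(m'-m)(|h_x|^2-|\lambda|^2)\geq\tfrac12m|h_x-\lambda|^2 .
\]
Also $|\Lambda(h_x)-\Lambda(\lambda)|\leq C_\lambda|h_x-\lambda|$, so $|Dg_\lambda|\leq(1+C_\lambda)|h_x-\lambda|$. The resulting distortion inequality is conformally invariant.\hfill$\Box$

\begin{lemma}\label{branch}
If the derivative $h_x$ exists at $w\notin Z$ and equals $\lambda\neq0$, then $g_\lambda$ is not injective near $w$.
\end{lemma}
\noindent{\bf Proof.} Work in the coordinate $\zeta$, with $w$ at $0$. If $g_\lambda$ is injective near $0$, then $\deg(g_\lambda,V,h(0))=1$ for a small disk $V$ about $0$. For small real $\delta$, the number $\lambda'=(h(\delta)-h(0))/\delta$ is close to $\lambda$, so $\deg(g_{\lambda'},V,h(0))=1$ too. But the quasiregular mapping $g_{\lambda'}$ takes the value $h(0)$ at both $0$ and $\delta$.\hfill$\Box$

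\medskip

\noindent{\bf Proof of Theorem \ref{bound}.} Fix $z_0\in\ID$. It is enough to show that, for all small $\lambda$, the mapping $g_\lambda$ is locally injective at each point of $\ID\setminus Z$ lying over a fixed neighbourhood of $z_0$. Lemma \ref{branch} then bounds $|h_x|$ below almost everywhere on that set, and (\ref{tau}) bounds $K$.

Suppose first that $z_0\notin h(Z)$. Take $D=\ID(z_0,3r)\Subset\ID\setminus h(Z)$, so that $\zeta$ is single valued near the closure of $U=h^{-1}(D)$. Let $|\lambda|\sup_U|\zeta|<r$ and $|h(w)-z_0|<r$. Then $|g_\lambda-h|<r$ on $\overline U$, while $|h-g_\lambda(w)|>r$ on $\partial U$. So $g_\lambda$ has degree one over $g_\lambda(w)$, and is injective near $w$. By Theorem \ref{reg}, $h$ is now a diffeomorphism over $\ID\setminus h(Z)$.

Next let $z_0\in h(Z)$, and let $D\Subset\ID$ be a disk about $z_0$ whose closure contains no other point of $h(Z)$. Then $U=h^{-1}(D)$ is a $C^1$ Jordan domain. Let $S$ be the two-sheeted Riemann surface of $\sqrt\Phi$ over $\overline U$. It is ramified over the $N\geq0$ zeros of odd order, and has Euler characteristic $2-N$.

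On $S$ the mapping $g_\lambda$ is defined locally, up to additive constants. For small $\lambda$ its differential is close to that of $h$ near $\partial S$. So it is an immersion there, and its tangent along $\partial S$ makes two turns in all, as that of $h$ does. It pulls back the Euclidean metric to a flat metric on $S$, with cone angle $2\pi d$ at a point of local degree $d$. The Gauss-Bonnet formula gives
\begin{equation}\label{GB}
\sum(d-1)=2-(2-N)=N .
\end{equation}

At a ramification point over a zero of order $n$, choose a coordinate $\omega$ in which $h$ is even and $\zeta=\omega^{n+2}$. Then
\[
g_\lambda(\omega)-g_\lambda(-\omega)=-2L_\lambda(\omega^{n+2})
\]
has winding number $n+2\geq3$ on small circles. If $g_\lambda$ were injective near $0$, the homotopy $g_\lambda(\omega)-g_\lambda(-s\omega)$, $0\leq s\leq1$, would make this number $1$. So $d\geq2$ at each of the $N$ ramification points. By (\ref{GB}), $g_\lambda$ is locally injective everywhere else.\hfill$\Box$

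\section{The hairs; proof of Theorem \ref{hairs}}

Suppose that $h$ maps an interior point to $\IS$. After a rotation, the null set $E=\ID\cap h^{-1}(1)$ is nonempty. Note that $\re h<1$ on $\ID\setminus E$. Vertical lines and rays below are those of the natural coordinate.

\begin{lemma}\label{ray}
Every vertical ray issuing from a point $w_0\in E$ begins with a segment in $E$.
\end{lemma}
\noindent{\bf Proof.} We first show that, in any natural coordinate rectangle, almost every vertical segment misses $E$. The function $\rho(z)=\log\log(6/|z-1|)$ is unbounded at $1$, and $|h_y|^2\leq|h_x||h_y|$, which is the Jacobian. So
\[
\iint|\nabla\rho(h)|^2|h_y|^2\,dx\,dy\leq\int_\ID|\nabla\rho|^2\,dz<\infty .
\]
On almost every vertical segment, therefore, $h$ is absolutely continuous and nonconstant, and $\rho(h)$ is bounded off $E$. Such a segment misses $E$.

Let $n\geq0$ be the order of $\Phi$ at $w_0$. On a double cover branched at $w_0$, take a coordinate with $\zeta=\omega^{n+2}$, so that the given ray is $\zeta=iy$, $y>0$. Every small circle about $w_0$ meets $E$. Otherwise its image would lie in a closed disk omitting $1$, against the maximum principle. At points of $E$ we have $|g_\lambda-1|=|L_\lambda(\zeta)|\asymp|\zeta|$.

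Now $g_\lambda-1$ vanishes at $\omega=0$, and by Lemma \ref{qr} it is locally a power of a quasiconformal mapping. So its largest and smallest moduli on a small circle are comparable. Hence
\[
|g_\lambda-1|\asymp|\zeta|\quad\mbox{near $w_0$, for each fixed $\lambda\neq0$.}
\]
It follows that $(h(iy)-1)/(iy)$ is bounded as $y\to0$, and that no $\Lambda(\lambda)$ is one of its limit points. Since $\Lambda$ takes every nonzero value,
\begin{equation}\label{small}
h(iy)=1+o(y).
\end{equation}

Suppose that $i\delta\notin E$ for some small $\delta>0$. In the sector about the ray which $\zeta$ maps to a half disk, choose a thin rectangle $R=[-a,a]\times[0,\delta]$ whose top and vertical sides miss $E$. For some $\epsilon>0$ we then have $\re h+\epsilon y\leq1$ on $\partial R$. If $\Lambda(\lambda)=i\epsilon$, the left side is $\re g_\lambda$. As $g_\lambda$ is open or constant, the inequality holds throughout $R$. This contradicts (\ref{small}).\hfill$\Box$

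\medskip

Let $\gamma$ be a maximal vertical geodesic through a point of $E$, continued at each zero of $\Phi$ along another vertical ray. Since $E$ is closed in $\ID$, Lemma \ref{ray} gives $\gamma\subset E$. In a simply connected domain, every geodesic arc of the metric $|\Phi|^{1/2}|dw|$ is a shortest curve between its ends \cite[\S16]{St}. Consequently $\gamma$ leaves every compact set in both directions: a half of $\gamma$ that kept returning would have finite length, converge in $\ID$, and be extendable. So both ends tend to the only point $w_*\in\IS$ with $h(w_*)=1$.

Fix a subarc of $\gamma$, of length $\ell>0$. For all small $r$, the arc $\ID\cap\{|w-w_*|=r\}$ meets $\gamma$ both before and after this subarc, and so has length at least $\ell$. By the Cauchy-Schwarz inequality,
\[
\int_\ID|\Phi|\geq\int_0^{r_0}\frac{\ell^2}{\pi r}\,dr=\infty,
\]
a contradiction.\hfill$\Box$

\section{Uniqueness; proof of Theorems \ref{disk} and \ref{surf}}

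Let $\xi$ be a self-diffeomorphism of a closed surface homotopic to the identity, or a self-diffeomorphism of $\ID$ extending continuously to the identity on $\IS$. For an integrable holomorphic quadratic differential $\Phi$, the Reich-Strebel inequality states that
\begin{equation}\label{RS}
\int|\Phi|\leq\int\frac{\big|\xi_w-\frac{\Phi}{|\Phi|}\xi_\wbar\big|^2}{J(w,\xi)}\,|\Phi| .
\end{equation}
See \cite{Ga} for closed surfaces and \cite{MM} for the disk. In a natural coordinate the quotient is $|\xi_y|^2/J_\xi$.

\begin{lemma}\label{unique}
Let $h,H\in\mH$ be diffeomorphisms of finite energy, and suppose that $h$ has a holomorphic Ahlfors-Hopf differential $\Phi$. Then $\mE^*(h)\leq\mE^*(H)$, with equality only if $H=h$. Here $\mA(t)=t$ is allowed.
\end{lemma}
\noindent{\bf Proof.} If $\Phi\equiv0$, then $h$ is conformal and the claim is clear. Otherwise put $\xi=H^{-1}\circ h$, and write $\IK$, $K$ and $J$ for the quantities belonging to $h$. In a natural coordinate, (\ref{CR}) gives $\IK(h,H^{-1})=(K^{-1}|\xi_x|^2+K|\xi_y|^2)/(2J_\xi)$. Hence
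\[
\IK(h,H^{-1})-\IK=\frac{\IK(w,\xi)-1}{K}+\frac{K-K^{-1}}{2}\Big(\frac{|\xi_y|^2}{J_\xi}-1\Big).
\]
By (\ref{CR}) also $\mA'(\IK)(K-K^{-1})J\eta(h)=4|\Phi|$. Convexity of $\mA$ now yields
\[
\mE^*(H)-\mE^*(h)\geq\int\frac{\mA'(\IK)}{K}\big(\IK(w,\xi)-1\big)J\eta(h)+2\int\Big(\frac{|\xi_y|^2}{J_\xi}-1\Big)|\Phi| .
\]
The last term is nonnegative by (\ref{RS}). The first is positive unless $\xi$ is conformal, in which case $\xi$ is the identity.\hfill$\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{disk}.} Any mapping of finite energy in $\mH$ with holomorphic $\Phi$ is a solution, and $\Phi\in L^1(\ID)$. By Theorems \ref{bound}, \ref{reg} and \ref{hairs} it is a diffeomorphism of $\ID$, and so a homeomorphism of $\oD$. By Lemma \ref{unique} there is at most one such mapping. By Lemma \ref{exist} a minimiser $h$ exists, and every minimiser is of this kind. Finally, a competing homeomorphism $f$ of finite energy satisfies
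\[
\mE(f)\geq\mE^*(f^{-1})\geq\mE^*(h)=\mE(h^{-1}),
\]
with equality only for $f=h^{-1}$.\hfill$\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{surf}.} Let $\eta$ be the density of the lift of $\alpha\,d\sigma_1$ to $\ID$. For $p>1$, Lemma \ref{exist} gives a minimiser $h:\Sigma_2\to\Sigma_1$ in $\mH$. Its lift stays at bounded hyperbolic distance from the lift of a diffeomorphism, so it is proper and of degree one. Thus the lift is a solution, and $h$ is a diffeomorphism by Theorem \ref{reg}.

For $p=1$, the theorem of Jost and Schoen \cite{JS} provides a diffeomorphism $h$ in the given class which is harmonic for the metric $\eta|dz|^2$. Its Hopf differential is holomorphic. In either case Lemma \ref{unique} shows that $h^{-1}$ is the unique minimiser.\hfill$\Box$

\medskip

\noindent{\bf Remark.} The equicontinuity in Lemma \ref{exist} shows that only finitely many homotopy classes contain mappings below a given energy. So the minimum over all diffeomorphisms is attained as well. Uniqueness must be understood within a class, since $\Sigma_2$ may have conformal automorphisms.

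\end{document}
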